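\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pl}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ddb}{\tfrac{i}{2}\partial\bar\partial}
\newcommand{\KX}{\mathcal{K}_X}
\newenvironment{pf}[1]{\noindent{\it Proof of #1:}\ }{\ Q.E.D.\par\medskip}

\begin{document}

\begin{center}
{\Large\bf ENTROPY AND THE CONVERGENCE OF\\[4pt]
THE MODIFIED K\"AHLER-RICCI FLOW}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Phong, Song, Sturm and Weinkove
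characterizing the convergence of the modified K\"ahler-Ricci flow to a
soliton. It rests on a linear differential inequality for a relative entropy
and on an interpolation estimate for the volume forms. It uses neither
Perelman's non-collapsing theorem and its consequences nor a lower bound for
the modified Mabuchi energy. We also deduce the stability criterion of the
same authors.
\end{abstract}

\section{Introduction}

Let $M$ be a Fano manifold of dimension $n$, and let $X$ be a holomorphic
vector field, possibly zero, such that $\Im X$ generates a circle action.
Denote by $\KX$ the set of K\"ahler metrics
$\omega=\frac i2g_{\bar kj}dz^j\wedge d\bar z^k$ in $\pi c_1(M)$ which this
action preserves, and by $V=\int_M\omega^n$ their common volume. Each
$\omega\in\KX$ determines two real functions, the Hamiltonian $\theta$ and the
Ricci potential $f$:
\begin{equation}
\pl_{\bar k}\theta=g_{\bar kj}X^j=:X_{\bar k},\qquad
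\pl_j\pl_{\bar k}f=g_{\bar kj}-R_{\bar kj},\qquad
\int_Me^{\theta}\omega^n=\int_Me^{-f}\omega^n=V.
\end{equation}
Their sum $u=f+\theta$ vanishes exactly when $\omega$ is a K\"ahler-Ricci
soliton with respect to $X$. The modified K\"ahler-Ricci flow is
\begin{equation}\label{flow}
\dot g_{\bar kj}=-R_{\bar kj}+g_{\bar kj}+\na_jX_{\bar k}
=\pl_j\pl_{\bar k}u,\qquad\omega(0)=\omega_0\in\KX .
\end{equation}
A subscript $0$ will indicate quantities attached to $\omega_0$. The solution
can be written as $\omega=\omega_0+\ddb\varphi$, where
\begin{equation}\label{phiflow}
\dot\varphi=\log\frac{\omega^n}{\omega_0^n}+\varphi+\theta+f_0,
\qquad\varphi(0)=c_0 .
\end{equation}
As in \cite{PSSW2}, we set
\begin{equation}\label{c0}
Y_X(t)=\int_M|\na u|^2e^\theta\omega^n,\qquad
c_0=\frac1V\int_0^\infty e^{-t}Y_X(t)\,dt
-\frac1V\int_Mu_0e^{\theta_0}\omega_0^n .
\end{equation}
The finiteness of $c_0$ is checked in \S\ref{secflow}.

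\medskip
Our aim is a simpler proof of the main theorem of Phong, Song, Sturm and
Weinkove \cite[Theorem 1]{PSSW2}:

\begin{theorem}\label{main}
For every $\omega_0\in\KX$, the following properties of the flow (\ref{flow})
are equivalent.

\smallskip
(i) The metrics $\omega(t)$ converge in $C^\infty$ to a K\"ahler-Ricci soliton
with respect to $X$.

\smallskip
(ii) $\int_0^\infty\|R-n-\na_jX^j\|_{C^0}\,dt<\infty$.

\smallskip
(iii) The solution of (\ref{phiflow}), with $c_0$ as in (\ref{c0}), satisfies
$\sup_{t\ge0}\|\varphi(t)\|_{C^0}<\infty$.

\smallskip
(iv) $Y_X(t)\le Ce^{-\kappa t}$ for some constants $C$ and $\kappa>0$.

\smallskip
(v) The metrics $\omega(t)$ converge exponentially fast in $C^\infty$ to a
K\"ahler-Ricci soliton with respect to $X$.
\end{theorem}

The method also gives the characterization of convergence by stability
conditions. The modified Mabuchi energy and the modified Futaki invariant of
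Tian and Zhu \cite{TZ} are defined by
\begin{equation}\label{mabfut}
\delta\mu_X=\frac1V\int_M\delta\varphi\,(\Delta u+Xu)\,e^\theta\omega^n,
\qquad F_X(Z)=-\int_M(Zu)\,e^\theta\omega^n,
\end{equation}
where $Z\in H^0(M,T^{1,0})$. Let $\lambda=\lambda(\omega)>0$ be the lowest
positive eigenvalue of $\bar\pl^*\bar\pl$ on $T^{1,0}$ vector fields. It is the
largest constant such that
\begin{equation}\label{lambda}
\lambda\inf_{Z\in H^0(M,T^{1,0})}\int_M|W-Z|^2\omega^n
\le\int_M|\bar\pl W|^2\omega^n
\end{equation}
for all smooth $T^{1,0}$ vector fields $W$. The two conditions in question are

\medskip
$(A_X)$\quad $\mu_X$ is bounded below on $\KX$;
\qquad\quad $(S)$\quad $\inf_{t\ge0}\lambda(\omega(t))>0$.

\begin{theorem}\label{stability}
For every $\omega_0\in\KX$, the following are equivalent: (a) the properties in
Theorem \ref{main} hold; (b) $(A_X)$ and $(S)$ hold; (c) $F_X\equiv0$ and
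$(S)$ holds.
\end{theorem}

Here (a) $\Leftrightarrow$ (b) is \cite[Theorem 3]{PSSW2}, and the sufficiency
of (c) is due to Z.L. Zhang \cite{Z}.

\medskip
Instead of $Y_X$, we study the relative entropy
\begin{equation}
H=-\frac1V\int_Mu\,e^{-f}\omega^n\ \ge0 .
\end{equation}
It satisfies a differential inequality which has no error term, no time delay
and no smallness hypothesis, and whose coefficient involves no derivative of
$f$ or $u$.

\begin{theorem}\label{entropy}
If $F_X\equiv0$, then along the flow (\ref{flow}), for all $t\ge0$,
\begin{equation}
\dot H\le-e^{-\osc f-\sup u}\,\lambda\,H .
\end{equation}
\end{theorem}

A second observation turns the decay of $H$ into a $C^0$ estimate. The volume
forms always grow at most exponentially in $L^\infty$. If $H$ decays
exponentially, they converge exponentially in $L^1$. They are then bounded in
$L^p$ for some $p>1$, and Ko\l odziej's estimate applies.

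\medskip
We compare this with earlier proofs. The proof of Theorem \ref{main} in
\cite{PSSW2} starts from Perelman's estimates and non-collapsing theorem. It
establishes bounds for $\na u$, $\Delta u$ and $|X|$, a smoothing lemma, a
difference-differential inequality for $Y_X$, and third order and Ricci
curvature estimates adapted to $X$. It also invokes the lower bound for $\mu_X$
of \cite{TZ} and the continuity of $\lambda$ from \cite{PS}. Zhang \cite{Z}
replaces the difference-differential inequality by an inequality for the
variance of $u$, valid once $u$ is nearly constant in $C^0$. He still needs
Perelman's estimates, together with the derivative bounds and the smoothing
lemma of \cite{PSSW2}. For $X=0$, Klemyatin \cite{Kl} has recently shown,
without assuming Perelman's estimates, that a bounded potential forces
exponential convergence. He does so by recovering those estimates from a
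gradient estimate and a diameter bound.

None of these steps occurs in our proof of Theorem \ref{main}. Besides the
long-time existence of the flow, it quotes three general facts: the Aubin-Yau
inequality, interior regularity for the unmodified flow, and Ko\l odziej's
estimate. They are stated in \S\ref{secest}, and none involves $X$ or the
behavior of a flow for large time. Ko\l odziej's estimate is not used in
\cite{PSSW2}; it now has short proofs \cite{GPT,GL}. For Theorem
\ref{stability} we quote in addition, as \cite{PSSW2} does, Perelman's $C^0$
bound for $f$ and the lower bound for $\mu_X$.

Several ingredients come from earlier work. For $X=0$, $H$ is the functional
studied by He \cite{He}. Its monotonicity appears in \cite{PSSW1}, and in
\cite{Z} for general $X$. The use of the Futaki invariant to dispose of the
lowest eigenspace goes back to \cite{CT,PS}. Our spectral decomposition is the
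one in \cite{Z}, which is the closest precursor of Theorem \ref{entropy}. The
difference is that we pair it with $e^u-1$, which for $X=0$ corresponds to
Donaldson's moment map \cite{D}. Ko\l odziej's estimate has been applied to the
flow, in combination with Perelman's estimates, in \cite{PSS,GPS}, and
\cite{GPS} also obtains higher order estimates by restarting the flow after an
automorphism. For $X=0$, convergence criteria in terms of the $L^1$ convergence
of the volume forms, or of the $L^2$ norm of $u$, are given in \cite{CR,M}.

\medskip
Section \ref{secprelim} derives the known identities that we need, and Section
\ref{secest} contains the estimates. Theorems \ref{entropy}, \ref{main} and
\ref{stability} are proved in Sections \ref{secentropy}, \ref{secmain} and
\ref{secstab}, and Section \ref{secrem} contains some remarks.

\section{The modified Futaki invariant, the entropy and the flow}
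\label{secprelim}

\subsection{Two probability measures}

We write $\Delta=g^{j\bar k}\pl_j\pl_{\bar k}$ and $L=\Delta+X$. For
$\omega\in\KX$, consider the probability measures
\begin{equation}
dm=\frac1Ve^\theta\omega^n,\qquad d\nu=\frac1Ve^{-f}\omega^n,
\qquad\mbox{so that}\quad dm=e^ud\nu .
\end{equation}
Since $X_{\bar k}=\pl_{\bar k}\theta$, integration by parts gives
\begin{equation}\label{ibp}
\int_M\zeta\,L\eta\,dm=-\int_Mg^{j\bar k}\pl_j\eta\,\pl_{\bar k}\zeta\,dm
\end{equation}
for all smooth complex functions $\eta,\zeta$. On functions invariant under
$\Im X$ we have $L=\Delta+\Re X$. Thus $L$ acts on real invariant functions,
where it is symmetric with respect to $m$ and obeys the maximum principle.

Define an invariant function $\psi$ by $d\nu=e^{-\psi}d\nu_0$, that is, by
\begin{equation}\label{MA}
u=\log\frac{\omega^n}{\omega_0^n}+\psi+\theta+f_0 .
\end{equation}
Applying $\pl\bar\pl$ shows that $\omega=\omega_0+\ddb\psi$. So $\psi$ is the
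K\"ahler potential normalized by $\int_Me^{-\psi}d\nu_0=1$. In particular it
vanishes somewhere, and $\|\psi\|_{C^0}\le\osc\psi$. The following facts are
standard (cf. \cite{TZ}).

\begin{lemma}\label{ham}
On $\KX$ we have $\theta=\theta_0+X\psi$ and $\delta(dm)=L(\delta\psi)\,dm$.
Moreover $|\theta|\le\|\theta_0\|_{C^0}$, and hence
$|X\psi|\le2\|\theta_0\|_{C^0}$.
\end{lemma}

\begin{pf}{Lemma \ref{ham}}
The real function $\theta_0+X\psi$ has the same $\bar\pl$ as $\theta$, so the
two differ by a constant. As $\omega$ varies, the logarithmic variation of
$e^{\theta_0+X\psi}\omega^n$ is $L(\delta\psi)$. By (\ref{ibp}) the total mass
of this form stays equal to $V$, and both formulas follow. At a maximum or
minimum point of $\theta$ the field $X$ vanishes, so $\theta=\theta_0$ there.
\end{pf}

\subsection{The weighted Laplacian and the invariant $F_X$}

Let $\langle\cdot,\cdot\rangle_\nu$ and $\|\cdot\|_\nu$ denote the Hermitian
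product and the norm of $L^2(\nu)$. For a $T^{1,0}$ vector field $W$, put
$h_W=-\na_jW^j+Wf$. Then
\begin{equation}\label{div}
{\cal L}_W(d\nu)=-h_W\,d\nu,\qquad
\int_Mh_W\,\eta\,d\nu=\int_MW\eta\,d\nu .
\end{equation}
Commuting derivatives and using $R_{\bar kj}+\pl_j\pl_{\bar k}f=g_{\bar kj}$,
we find
\begin{equation}\label{commute}
\pl_{\bar k}h_W=g_{\bar kj}W^j-(\na_j-\pl_jf)\na_{\bar k}W^j .
\end{equation}
For a complex function $\eta$, let
$\bar\na\eta=g^{j\bar k}\pl_{\bar k}\eta\,\pl_j$ and $D\eta=h_{\bar\na\eta}$.
By (\ref{div}),
$\langle D\eta,\zeta\rangle_\nu=\langle\bar\na\eta,\bar\na\zeta\rangle_\nu$.
So $D$ is a self-adjoint elliptic operator whose kernel consists of the
constants. If $Z$ is holomorphic, (\ref{commute}) gives
\begin{equation}\label{hZ}
Z=\bar\na h_Z,\qquad Dh_Z=h_Z .
\end{equation}
The next lemma combines results of Futaki \cite{F} and Zhang \cite{Z}.

\begin{lemma}\label{spectrum}
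Let $\eta$ be an eigenfunction of $D$ with eigenvalue $a\neq0$. Either $a=1$
and $\eta=h_Z$ for a holomorphic vector field $Z$, or
$a\ge1+e^{-\osc f}\lambda$. In particular, for every smooth real function
$\zeta$,
\begin{equation}\label{poincare}
\int_M\zeta^2d\nu-\Big(\int_M\zeta\,d\nu\Big)^2\le\int_M|\na\zeta|^2d\nu .
\end{equation}
\end{lemma}

\begin{pf}{Lemma \ref{spectrum}}
Take $W=\bar\na\eta$ in (\ref{commute}), pair with $\bar\pl\eta$ and integrate
by parts. Since $\na_{\bar j}\na_{\bar k}\eta$ is symmetric, this gives
$(a-1)\|W\|_\nu^2=\|\bar\pl W\|_\nu^2$. If $a=1$, then $W$ is holomorphic and
$\eta=h_W$. Otherwise (\ref{hZ}) gives
$\langle W,Z\rangle_\nu=a\langle\eta,h_Z\rangle_\nu=0$ for all holomorphic $Z$.
Hence, by (\ref{lambda}),
$\lambda\|W\|_\nu^2=\lambda\inf_Z\|W-Z\|_\nu^2
\le e^{\osc f}\|\bar\pl W\|_\nu^2$.
\end{pf}

Taking $\eta=e^u$ in (\ref{div}), we obtain for holomorphic $Z$
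\begin{equation}\label{futaki}
-\frac1VF_X(Z)=\int_Mh_Z\,dm=\int_Mh_Z\,(e^u-1)\,d\nu .
\end{equation}
This also shows that $F_X$ does not depend on $\omega\in\KX$, as proved in
\cite{TZ}. Indeed, $\delta h_Z=Z(\delta\psi)$ by (\ref{div}). So the variation
of the middle term is $\int_M(Z(\delta\psi)+h_ZL(\delta\psi))\,dm$, which
vanishes by (\ref{ibp}) and (\ref{hZ}).

\subsection{The entropy along the flow}\label{secflow}

By Cao \cite{C}, the unmodified flow
$\pl_t\tilde\omega=-\Ric(\tilde\omega)+\tilde\omega$ starting at $\omega_0$ has
a unique solution for all $t\ge0$. By uniqueness it stays in $\KX$. If $\Phi_t$
is the group of automorphisms generated by $\Re X$, the solution of
(\ref{flow}) is $\omega(t)=\Phi_t^*\tilde\omega(t)$.

We shall use both relative entropies of the pair $m,\nu$. Since
$\int_Me^ud\nu=1$, they are
\begin{equation}\label{HK}
H=-\int_Mu\,d\nu=\int_M(e^u-1-u)\,d\nu,\qquad
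K=\int_Mu\,dm=\int_M(ue^u-e^u+1)\,d\nu .
\end{equation}
In each case the last integrand is positive except where $u=0$. So $H,K\ge0$,
and $H=0$ only at a soliton.

\begin{lemma}\label{evolution}
Along the flow,
\begin{gather}
\dot\psi=u+H,\qquad\dot u=Lu+u+H,\qquad\dot K=K+H-\frac1VY_X,\label{ev}\\
\dot H=\int_M(u+H)^2d\nu-\int_M|\na u|^2d\nu\le0 .\label{Hdot}
\end{gather}
\end{lemma}

\begin{pf}{Lemma \ref{evolution}}
By (\ref{flow}), $\dot\psi-u$ is constant on $M$. The normalization of $\psi$
gives $\int_M\dot\psi\,d\nu=0$, so the constant is $H$. Thus
$\pl_t(d\nu)=-(u+H)\,d\nu$, while $\pl_t(dm)=Lu\,dm$ by Lemma \ref{ham}. As
$u=\log(dm/d\nu)$, this gives $\dot u$. To differentiate $K=\int_Mu\,dm$ and
$H=-\int_Mu\,d\nu$, use (\ref{ibp}) with $\eta=u$ and $\zeta=1,u,e^{-u}$:
\[
\int_MLu\,dm=0,\qquad\int_Mu\,Lu\,dm=-\frac1VY_X,\qquad
\int_MLu\,d\nu=\int_M|\na u|^2d\nu .
\]
The sign of $\dot H$ comes from (\ref{poincare}).
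\end{pf}

Integrating the equation for $K$ yields
\begin{equation}\label{c0identity}
\frac1V\int_0^Te^{-t}Y_X\,dt-K(0)=\int_0^Te^{-t}H\,dt-e^{-T}K(T)\le H(0).
\end{equation}
As $T\to\infty$ the left side increases to $c_0$, which is therefore finite.

\section{Estimates along the flow}\label{secest}

From now on, $C^k$ and Sobolev norms are taken with respect to $\omega_0$, and
constants are independent of $t$. We quote three standard results.

\begin{enumerate}
\item[(E1)] (Ko\l odziej \cite{Ko}) Let $p>1$. If $\omega=\omega_0+\ddb\psi$ is
a K\"ahler metric with $\|\omega^n/\omega_0^n\|_{L^p(\omega_0^n)}\le A$, then
$\osc\psi\le C(M,\omega_0,p,A)$.

\item[(E2)] (Aubin \cite{A}, Yau \cite{Y}) For any K\"ahler metric $\omega$,
the function $\tau=\tr_{\omega_0}\omega$ satisfies
$\Delta\log\tau\ge-\tau^{-1}\tr_{\omega_0}\Ric(\omega)-C\tr_\omega\omega_0$,
where $C$ depends only on $\omega_0$.

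\item[(E3)] (Interior regularity) If K\"ahler metrics $\omega'(r)$,
$0\le r\le T$, with $T>0$, satisfy $\pl_r\omega'=-\Ric(\omega')$ and
$A^{-1}\omega_0\le\omega'\le A\omega_0$, then
$\|\omega'(T)\|_{C^k}\le C(M,\omega_0,A,T,k)$ for all $k$. This is a local
consequence of the Evans-Krylov and Schauder theories. A maximum principle
proof is in \cite[Corollary 1.2]{SW}.
\end{enumerate}

\subsection{Two one-sided bounds}

The two lemmas of this subsection hold for every $\omega_0\in\KX$. Let
$\rho=dm/d\nu_0=e^{u-\psi}$. By Lemma \ref{ham}, $\rho$ is uniformly
comparable to $\omega^n/\omega_0^n$.

\begin{lemma}\label{onesided}
There are constants $B,C>0$ such that $\rho\le Ce^{Bt}$ and $u\ge-C$ along the
flow.
\end{lemma}

\begin{pf}{Lemma \ref{onesided}}
By (\ref{ev}) and Lemma \ref{ham},
\[
(\pl_t-L)\log\rho=L\psi=n-\tr_\omega\omega_0+X\psi\le B,
\]
and the maximum principle gives the first bound.

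The second is the elementary first step of \cite{ST}, with (\ref{Hdot}) used in
place of Perelman's monotonicity formula (cf. \cite[Proposition 2.3]{Kl}).
Since $\theta$ is bounded and the Ricci potential commutes with pull-back by
$\Phi_t$, it is enough to treat the unmodified flow. So let $X=0$ and $u=f$.
From $(\pl_t-\Delta)R=|\Ric|^2-R\ge-R$ we get $R\ge-C$. As $H\le H(0)$, it
follows that
\[
\dot f=n-R+f+H\le f+C_1 .
\]
Suppose that $f+C_1<0$ at some point, at a time $t_0$. Then there are a
neighborhood $U$ of this point and $\varepsilon>0$ such that
$f+C_1\le-\varepsilon e^{t-t_0}$ on $U$ for all $t\ge t_0$. Since
$\dot\psi=f+H$, we find that $\psi\to-\infty$ uniformly on $U$. This
contradicts $\int_Me^{-\psi}d\nu_0=1$.
\end{pf}

\begin{lemma}\label{compare}
Along the flow,
\begin{equation}
\|u\|_\nu+\int_M|e^u-1|\,d\nu\le C\sqrt H\qquad\mbox{and}\qquad H\le CY_X .
\end{equation}
\end{lemma}

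\begin{pf}{Lemma \ref{compare}}
On a half-line $x\ge-C$, each of the functions $e^x-1-x$ and $(e^{x/2}-1)^2$ is
at most a constant times the other, and $x^2$ is at most a constant times
either. By Lemma \ref{onesided} and (\ref{HK}), $H$ is therefore comparable to
$\|e^{u/2}-1\|_\nu^2$, and $\|u\|_\nu^2\le CH$. Since $\|e^{u/2}\|_\nu=1$,
\[
\int_M|e^u-1|\,d\nu\le\|e^{u/2}+1\|_\nu\,\|e^{u/2}-1\|_\nu
\le2\|e^{u/2}-1\|_\nu .
\]
Finally, let $b=\int_Me^{u/2}d\nu\in(0,1]$. Then (\ref{poincare}) with
$\zeta=e^{u/2}$ gives
$\|e^{u/2}-1\|_\nu^2=2(1-b)\le2(1-b^2)\le Y_X/(2V)$.
\end{pf}

\subsection{The $C^0$ estimate}

All the implications in Theorem \ref{main} will pass through the condition

\medskip
(o)\quad $\sup_{t\ge0}\,\osc\psi(t)<\infty$.

\begin{proposition}\label{C0}
If $H(t)\le Ce^{-\kappa t}$ for some $\kappa>0$, then (o) holds.
\end{proposition}

\begin{pf}{Proposition \ref{C0}}
We take $L^p$ norms with respect to the fixed measure $\nu_0$. By Lemma
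\ref{compare}, and because $-H$ is the $\nu$-average of $u$,
\begin{align*}
\|\rho-e^{-\psi}\|_{L^1}&=\int_M|e^u-1|\,d\nu\le Ce^{-\kappa t/2},\\
\|\pl_te^{-\psi}\|_{L^1}&=\int_M|u+H|\,d\nu\le\|u\|_\nu\le Ce^{-\kappa t/2}.
\end{align*}
Let $k\ge0$ be an integer and $k\le t\le k+1$. These bounds and Lemma
\ref{onesided} give
\[
\|\rho(t)-\rho(k)\|_{L^1}\le Ce^{-\kappa k/2},\qquad
\|\rho(t)-\rho(k)\|_{L^\infty}\le Ce^{Bk}.
\]
For $p=1+\kappa/(4B)$ we deduce
\[
\|\rho(t)-\rho(k)\|_{L^p}^p\le Ce^{(p-1)Bk-\kappa k/2}=Ce^{-\kappa k/4}.
\]
Summing a geometric series, we see that $\rho(t)$ is bounded in $L^p$. So is
$\omega^n/\omega_0^n$, and (E1) gives (o).
\end{pf}

\subsection{Higher order estimates}

\begin{proposition}\label{higher}
If (o) holds, then $C^{-1}\omega_0\le\omega(t)\le C\omega_0$, and $\psi$, $f$
and $u$ are bounded in every $C^k$ norm, uniformly in $t$.
\end{proposition}

\begin{pf}{Proposition \ref{higher}}
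Let $\tau=\tr_{\omega_0}\omega$. The K\"ahler condition gives
$\na_jX_{\bar k}=X^\ell\pl_\ell g_{\bar kj}+g_{\bar k\ell}\pl_jX^\ell$.
Computing in normal coordinates for $\omega_0$, we see that the
$\omega_0$-trace of this tensor is at most $X\tau+C\tau$. Hence (\ref{flow})
and (E2) imply
\[
(\pl_t-L)\log\tau\le C_1\tr_\omega\omega_0+C_1 .
\]
Since $\psi$, $\theta$ and $X\psi$ are bounded and $H\ge0$, equations
(\ref{ev}) and (\ref{MA}) imply
\[
(\pl_t-L)\psi=u+H-n+\tr_\omega\omega_0-X\psi
\ge\log\frac{\omega^n}{\omega_0^n}+\tr_\omega\omega_0-C .
\]
Let $A=C_1+1$, and let $a_1,\dots,a_n$ be the eigenvalues of $\omega$ with
respect to $\omega_0$. Then
\[
(\pl_t-L)(\log\tau-A\psi)\le C-\sum_{j=1}^n\Big(\frac1{a_j}+A\log a_j\Big).
\]
The function $1/a+A\log a$ is bounded below on $(0,\infty)$ and tends to
infinity with $a$. So if the maximum of $\log\tau-A\psi$ on $M\times[0,T]$ is
attained at a positive time, all the $a_j$ are bounded above there,
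independently of $T$. As $\psi$ is bounded, we conclude that $\tau\le C$
everywhere. On the other hand, $\omega^n\ge C^{-1}\omega_0^n$ by (\ref{MA}) and
Lemma \ref{onesided}. Thus the metrics $\omega(t)$ are uniformly equivalent to
$\omega_0$.

The vector field can now be removed. For $t\ge1$, the metrics
\[
\omega'(r)=e^{-s}\,\Phi_{-s}^*\,\omega(t+s),\qquad
r=e-e^{-s},\quad-1\le s\le0,
\]
solve $\pl_r\omega'=-\Ric(\omega')$ on $[0,e-1]$, and $\omega'(e-1)=\omega(t)$.
The automorphisms $\Phi_{-s}$ range over a compact family which does not depend
on $t$, so the $\omega'(r)$ are also uniformly equivalent to $\omega_0$. By
(E3), $\omega(t)$ is bounded in every $C^k$. The bounds for $\psi$ follow from
$\Delta_{\omega_0}\psi=\tau-n$. Those for $u$ and $f$ follow from (\ref{MA})
and $\theta=\theta_0+X\psi$.
\end{pf}

\section{Proof of Theorem \ref{entropy}}\label{secentropy}

Fix $t$. The function $u+H$ has $\nu$-average zero. By Lemma \ref{spectrum} we
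can write
\[
u+H=h_Z+w,
\]
where $Z$ is a holomorphic vector field and $w$ is orthogonal to the
eigenspaces of $D$ with eigenvalues $0$ and $1$. By (\ref{Hdot}) and the same
lemma,
\begin{equation}\label{gap}
-\dot H=\langle(D-1)(u+H),u+H\rangle_\nu\ge e^{-\osc f}\lambda\,\|w\|_\nu^2 .
\end{equation}
The function $e^u-1$ is orthogonal to the constants. Since $F_X(Z)=0$, it is
also orthogonal to $h_Z$, by (\ref{futaki}). Hence
\[
H+K=\int_Mu\,(e^u-1)\,d\nu=\int_Mw\,(e^u-1)\,d\nu
\le\|w\|_\nu\,\|e^u-1\|_\nu .
\]
We have $\sup u\ge0$ because $\int_Me^ud\nu=1$. Therefore
$(e^u-1)^2\le e^{\sup u}\,u\,(e^u-1)$ pointwise, and
$\|e^u-1\|_\nu^2\le e^{\sup u}(H+K)$. It follows that
\[
H\le H+K\le e^{\sup u}\|w\|_\nu^2 .
\]
Together with (\ref{gap}), this proves the theorem. Q.E.D.

\section{Proof of Theorem \ref{main}}\label{secmain}

We show that each of the five properties is equivalent to (o).

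\subsection{Each of (i)--(v) implies (o)}

Under (i) or (v), the ratio $\omega^n/\omega_0^n$ is uniformly bounded. The
same is true under (ii), since
$\pl_t\log(\omega^n/\omega_0^n)=-(R-n-\na_jX^j)$. In these cases (o) follows
from (E1). Property (iii) implies (o) because $\osc\psi=\osc\varphi$. Under
(iv), $H$ decays exponentially by Lemma \ref{compare}, and Proposition
\ref{C0} applies.

\subsection{(o) $\Rightarrow$ (i), (ii), (iv), (v)}\label{secconv}

Assume (o). We first show that $H\to0$. For $0\le s\le1$, let $m_s$ and $L_s$
be the measure and the operator attached to $\omega_0+s\,\ddb\psi\in\KX$.
Consider the weighted Aubin-Yau energy
\[
E(t)=\int_0^1\!\int_M\psi\,dm_s\,ds .
\]
By Lemma \ref{ham} and the symmetry of $L_s$,
\[
\dot E=\int_0^1\!\int_M(\dot\psi+s\,\dot\psi\,L_s\psi)\,dm_s\,ds
=\int_0^1\frac{\pl}{\pl s}\Big(s\int_M\dot\psi\,dm_s\Big)ds
=\int_M\dot\psi\,dm=K+H\ge H
\]
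(cf. \cite{D} for $X=0$). Since $|E|\le\|\psi\|_{C^0}\le C$, the non-increasing
function $H$ is integrable on $[0,\infty)$, and so it tends to $0$.

By Proposition \ref{higher}, the metrics $\omega(t_j)$ converge smoothly to an
element of $\KX$ for some sequence $t_j\to\infty$. The limit has $H=0$, hence
$u=0$. Evaluating $F_X$ at this metric gives $F_X\equiv0$.

Next, neither $\bar\pl$ nor $H^0(M,T^{1,0})$ depends on the metric. So the
uniform equivalence of the metrics and (\ref{lambda}) give
$\lambda(\omega(t))\ge C^{-1}\lambda(\omega_0)$, which is $(S)$.

As $f$ and $u$ are bounded, Theorem \ref{entropy} now gives
$\dot H\le-\kappa H$ for some $\kappa>0$. By Lemma \ref{compare},
$\|u\|_{L^2}\le Ce^{-\kappa t/2}$. The interpolation inequality
$\|u\|_{W^{\ell,2}}^2\le C_\ell\|u\|_{L^2}\|u\|_{W^{2\ell,2}}$, Proposition
\ref{higher} and the Sobolev embedding for $\omega_0$ then yield
\begin{equation}\label{decay}
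\|u(t)\|_{C^k}\le C_k\,e^{-\kappa t/4}\qquad\mbox{for every }k .
\end{equation}
Since $\dot g_{\bar kj}=\pl_j\pl_{\bar k}u$, the flow converges at this rate in
every $C^k$ to a K\"ahler metric with $u=0$. This proves (v) and (i).
Properties (ii) and (iv) also follow from (\ref{decay}), as
$R-n-\na_jX^j=-\Delta u$ and $Y_X\le C\|u\|_{C^1}^2$.

\subsection{(o) $\Rightarrow$ (iii)}

The difference $c=\varphi-\psi$ depends only on $t$, and $c(0)=c_0$. By
(\ref{phiflow}) and (\ref{MA}) we have $\dot\varphi=u+c$, so $\dot c=c-H$.
Under (o), $u$ is bounded by Proposition \ref{higher}, and hence so is $K$.
Letting $T\to\infty$ in (\ref{c0identity}) gives
$c_0=\int_0^\infty e^{-t}H\,dt$. Therefore
\[
c(t)=\int_t^\infty e^{t-s}H(s)\,ds\in[0,H(0)],
\]
and $\varphi=\psi+c$ is bounded. This completes the proof of Theorem
\ref{main}. Q.E.D.

\section{Proof of Theorem \ref{stability}}\label{secstab}

Two more results are quoted in this section. The first is due to Tian and Zhu
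\cite{TZ}: if $M$ admits a K\"ahler-Ricci soliton with respect to $X$, then
$(A_X)$ holds. The second is due to Perelman (see \cite{ST}): $\|f\|_{C^0}$ is
uniformly bounded along the unmodified flow, and hence along (\ref{flow}).

\medskip
(a) $\Rightarrow$ (b). The theorem of Tian and Zhu gives $(A_X)$, and $(S)$ was
obtained in \S\ref{secconv}.

\medskip
(b) $\Rightarrow$ (c). We follow the idea of \cite[Proposition 1]{PSSW2}. Let
$Z$ be a holomorphic vector field. Since $u$ and $m$ are invariant, averaging
$Z$ over the circle action does not change $F_X(Z)$, so we may assume that $Z$
is invariant. The pull-backs of $\omega_0$ by the flow of $Z+\bar Z$ then form
a path in $\KX$, parametrized by $s\in\mathbf R$. Along it
$\pl_s\psi=2\Re h_Z$, by (\ref{div}). Using (\ref{mabfut}), (\ref{ibp}) and
(\ref{hZ}), we get
\[
\frac{d\mu_X}{ds}=2\Re\int_Mh_Z\,Lu\,dm=-2\Re\int_MZu\,dm=\frac2V\Re F_X(Z).
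\]
The right side does not depend on $s$, so $(A_X)$ forces it to vanish. The same
applies to $iZ$, and thus $F_X(Z)=0$.

\medskip
(c) $\Rightarrow$ (a). By Perelman's estimate and Lemma \ref{ham}, $f$ and $u$
are bounded. Theorem \ref{entropy} and $(S)$ show that $H$ decays
exponentially. Proposition \ref{C0} gives (o), which implies (i)--(v). Q.E.D.

\section{Further remarks and questions}\label{secrem}

\noindent
(1) The proof shows that three more conditions are equivalent to those of
Theorem \ref{main}: condition (o), the exponential decay of $H$, and a uniform
bound for $\omega^n/\omega_0^n$ in $L^p$ for some $p>1$.

\medskip\noindent
(2) Theorems 2 and 4 of \cite{PSSW2} concern the scalar curvature under $(A_X)$
alone and the difference-differential inequality for $Y_X$. Both serve there as
steps towards the two theorems treated here. We have neither used nor reproved
them.

\medskip\noindent
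(3) In view of Lemma \ref{onesided}, the implication (c) $\Rightarrow$ (a)
needs from Perelman's work only the upper bound for $f$. Can this bound be
derived directly from $(S)$ and the vanishing of $F_X$?

\begin{thebibliography}{PSSW2}
\small

\bibitem[A]{A} T. Aubin, \emph{\'Equations du type Monge-Amp\`ere sur les
vari\'et\'es k\"ahl\'eriennes compactes}, Bull. Sci. Math. 102 (1978), 63--95.

\bibitem[C]{C} H.-D. Cao, \emph{Deformation of K\"ahler metrics to
K\"ahler-Einstein metrics on compact K\"ahler manifolds}, Invent. Math. 81
(1985), 359--372.

\bibitem[CT]{CT} X.X. Chen and G. Tian, \emph{Ricci flow on K\"ahler-Einstein
surfaces}, Invent. Math. 147 (2002), 487--544.

\bibitem[CR]{CR} B. Clarke and Y.A. Rubinstein, \emph{Ricci flow and the metric
completion of the space of K\"ahler metrics}, arXiv:1102.3787.

\bibitem[D]{D} S.K. Donaldson, \emph{The Ding functional, Berndtsson convexity
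and moment maps}, in Geometry, Analysis and Probability, Progr. Math. 310,
Birkh\"auser, 2017, 57--67.

\bibitem[F]{F} A. Futaki, \emph{K\"ahler-Einstein metrics and integral
invariants}, Lecture Notes in Math. 1314, Springer, 1988.

\bibitem[GL]{GL} V. Guedj and C.H. Lu, \emph{Uniform estimates: from Yau to
Ko\l odziej}, arXiv:2502.02313.

\bibitem[GPS]{GPS} B. Guo, D.H. Phong and J. Sturm, \emph{On the K\"ahler-Ricci
flow on Fano manifolds}, arXiv:2001.06329.

\bibitem[GPT]{GPT} B. Guo, D.H. Phong and F. Tong, \emph{On $L^\infty$
estimates for complex Monge-Amp\`ere equations}, arXiv:2106.02224.

\bibitem[He]{He} W. He, \emph{K\"ahler-Ricci soliton and $H$-functional}, Asian
J. Math. 20 (2016), 645--663.

\bibitem[Kl]{Kl} N. Klemyatin, \emph{A priori estimates for parabolic
Monge-Amp\`ere equations on Fano manifolds}, arXiv:2612.05726.

\bibitem[Ko]{Ko} S. Ko\l odziej, \emph{The complex Monge-Amp\`ere equation},
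Acta Math. 180 (1998), 69--117.

\bibitem[M]{M} D. McFeron, \emph{The Mabuchi metric and the K\"ahler-Ricci
flow}, arXiv:1104.5542.

\bibitem[PSS]{PSS} D.H. Phong, N. Sesum and J. Sturm, \emph{Multiplier ideal
sheaves and the K\"ahler-Ricci flow}, Comm. Anal. Geom. 15 (2007), 613--632.

\bibitem[PSSW1]{PSSW1} D.H. Phong, J. Song, J. Sturm and B. Weinkove, \emph{The
K\"ahler-Ricci flow and the $\bar\partial$ operator on vector fields}, J.
Differential Geom. 81 (2009), 631--647.

\bibitem[PSSW2]{PSSW2} D.H. Phong, J. Song, J. Sturm and B. Weinkove, \emph{The
modified K\"ahler-Ricci flow and solitons}, arXiv:0809.0941.

\bibitem[PS]{PS} D.H. Phong and J. Sturm, \emph{On stability and the
convergence of the K\"ahler-Ricci flow}, J. Differential Geom. 72 (2006),
149--168.

\bibitem[ST]{ST} N. Sesum and G. Tian, \emph{Bounding scalar curvature and
diameter along the K\"ahler Ricci flow (after Perelman)}, J. Inst. Math.
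Jussieu 7 (2008), 575--587.

\bibitem[SW]{SW} M. Sherman and B. Weinkove, \emph{Interior derivative
estimates for the K\"ahler-Ricci flow}, Pacific J. Math. 257 (2012), 491--501;
arXiv:1107.1853.

\bibitem[TZ]{TZ} G. Tian and X.H. Zhu, \emph{A new holomorphic invariant and
uniqueness of K\"ahler-Ricci solitons}, Comment. Math. Helv. 77 (2002),
297--325.

\bibitem[Y]{Y} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler
manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. 31
(1978), 339--411.

\bibitem[Z]{Z} Z.L. Zhang, \emph{K\"ahler Ricci flow on Fano manifolds with
vanished Futaki invariants}, arXiv:1010.5959.

\end{thebibliography}

\end{document}
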